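\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, a4wide}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\pa}[1]{\overline{#1}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Yh}{\widehat{Y}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the parabolic presentations\\ of the super Yangian $Y(\gl_{M|N})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peng's parabolic presentations of the super Yangian $Y(\gl_{M|N})$ are deduced from
one computation with two blocks and the PBW theorem for the RTT generators.
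\end{abstract}

\tableofcontents

\section{Introduction}

The Yangian $Y(\gl_N)$ can be described by the RTT relation or by Drinfeld's
generators \cite{Dr}. Brundan and Kleshchev \cite{BK} placed both descriptions in one
family of \emph{parabolic presentations}, indexed by the compositions of $N$. For
Nazarov's super Yangian $Y(\gl_{M|N})$ \cite{Na}, the presentation of Drinfeld type is
due to Gow \cite{Go}, and the parabolic presentation attached to a composition of $M$
and a composition of $N$ is due to Peng \cite[Theorem 4]{Pe1}. It was later extended to
other orderings of the parities \cite{Pe2} (see also \cite{Ts}) and to positive
characteristic \cite{Hu}.

The proofs known to us all follow one plan, which has two long steps. First, the
relations are computed separately for two, three and four blocks, and are then
transported by homomorphisms between different super Yangians. The Serre relations are
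the most laborious part of this step \cite[Section 6 and Lemma 7.2]{Pe1}. Second, to
show that the relations suffice, the bracket of any two positive root vectors is
computed in an associated graded algebra, in seven cases \cite[Section 8]{Pe1}.

The purpose of this article is to prove Peng's theorem, for all compositions and with
the full list of relations, without these computations. Three observations replace
them.
\begin{enumerate}
\item Cut the matrix $T(u)$ into \emph{two} blocks, after its $a$-th block row and
column. The nonzero brackets of $E_a$ with $D_a$, $D_{a+1}$, $F_a$, $E_a$ and $E_{a+1}$
can all be read off from this cut. So can the cubic Serre relation in which the
neighbour of $E_a$ has superscript $1$: it says only that the right hand side of the
two-block formula for $[E(u),E(v)]$ changes sign when $u$ and $v$ are exchanged.
\item The element $E^{(r)}_{b;i,j}$ lies in the bimodule generated by $E^{(1)}_{b;i,j}$
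over the coefficients of $D_b(u)$, and likewise over those of $D_{b+1}(u)$. This
extends the cubic relation to all superscripts, and it reduces the quartic relation to
the fact that two matrix units with disjoint indices supercommute.
\item For sufficiency, brackets of two root vectors are not needed. It is enough that
their span is stable under the generators, and a generator interacts with at most three
consecutive factors of a root vector.
\end{enumerate}
We use no quasideterminants, no shift or swap maps, and no previously known
presentation, even in the non-super case. The only quoted result is the PBW theorem for
the RTT generators (Proposition~\ref{pbw}), which \cite{Pe1} also quotes.

Several ingredients are borrowed. The framework of Gauss decomposition followed by a
comparison of associated graded algebras is that of \cite{BK,Go,Pe1}. Section~4 is the
two-block calculation of \cite[Lemma 6.3]{BK} and \cite[Proposition 5.1]{Pe1}, written
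with matrices. For matrix calculations with Gauss factors see \cite{DF} and, for
parabolic presentations in types $B$ and $C$, \cite{CJLM}. The idea of reducing Serre
relations to lowest degree goes back to Levendorskii \cite{Le}, whose theorem is
applied to Gauss generators in \cite{JLM}; here the elementary Lemma~\ref{lift} takes
its place. The manipulations in Lemma~\ref{local} are adapted from
\cite[Section 6]{BK} and \cite[Lemma 8.3]{Pe1}.

Sections 2 and 3 fix the notation and introduce the generators. Section 4 treats two
blocks. In Section 5 we derive all the relations and state the main theorem, whose
proof ends in Section 6.

\section{Preliminaries on the super Yangian $Y(\gl_{M|N})$}

We work over $\mathbb{C}$. Put $\pa{i}=0$ for $1\le i\le M$ and $\pa{i}=1$ for
$M<i\le M+N$, and write
\[
z:=u-v,\qquad \sigma(i,j,h):=(-1)^{\pa{i}\,\pa{j}+\pa{i}\,\pa{h}+\pa{j}\,\pa{h}}.
\]
If two arguments of $\sigma$ have parity $\pi$, then $\sigma=(-1)^{\pi}$. The
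superalgebra $Y:=Y(\gl_{M|N})$ has generators $t_{ij}^{(r)}$, $r\ge1$, of parity
$\pa{i}+\pa{j}$. In terms of $t_{ij}(u)=\delta_{ij}+\sum_{r\ge1}t_{ij}^{(r)}u^{-r}$ and
the supercommutator, its relations are
\begin{equation}\label{def}
z\,[t_{ij}(u),t_{hk}(v)]=\sigma(i,j,h)\big(t_{hj}(u)t_{ik}(v)-t_{hj}(v)t_{ik}(u)\big).
\end{equation}
In particular,
\begin{equation}\label{degone}
[t_{ij}^{(1)},t_{hk}^{(1)}]
=\sigma(i,j,h)\big(\delta_{hj}t_{ik}^{(1)}-\delta_{ik}t_{hj}^{(1)}\big).
\end{equation}
The rules $\tau(t_{ij}^{(r)})=t_{ji}^{(r)}$ and $\tau(xy)=\tau(y)\tau(x)$, with no sign,
define an anti-automorphism of $Y$. Indeed, they turn \eqref{def} into the same relation
for $(j,i,k,h)$, because
$\sigma(i,j,h)\sigma(i,j,k)=(-1)^{(\pa{i}+\pa{j})(\pa{h}+\pa{k})}$.

Filter $Y$ by $\deg t_{ij}^{(r)}=r-1$. Let $\xi_{ij}^r\in\gl_{M|N}[t]$ be the $(i,j)$
matrix unit times $t^r$. We quote the PBW theorem in the following form.

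\begin{proposition}[{\cite[Theorem 1, Corollary 1]{Go}}]\label{pbw}
There is an isomorphism $\gr Y\cong U(\gl_{M|N}[t])$ under which the class of
$t_{ij}^{(r+1)}$ in degree $r$ corresponds to $(-1)^{\pa{i}}\xi_{ij}^r$.
\end{proposition}

To handle the signs we use the standard graded Kronecker product (cf.\ \cite{KS}). Let
$X=(x_{ij})$ be a matrix, possibly rectangular, whose rows and columns are labelled by
subsets of $\{1,\dots,M+N\}$, with $x_{ij}$ of parity $\pa{i}+\pa{j}$. Define matrices
labelled by pairs of indices:
\[
(X_1)_{ih,jk}=x_{ij}\delta_{hk},\qquad
P_{ih,jk}=(-1)^{\pa{i}\,\pa{h}}\delta_{ik}\delta_{hj},\qquad X_2=PX_1P .
\]
As for an identity matrix, the ranges of the labels are dictated by the context; if the
rows of $P$ are labelled by $K\times L$, its columns are labelled by $L\times K$.
Products and commutators of these matrices are the ordinary ones. We have $P^2=1$,
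$PX_1=X_2P$, $(XW)_1=X_1W_1$ and $(XW)_2=X_2W_2$. The $(ih,jk)$ entries of $X_1W_2$ and
$W_2X_1$ are $(-1)^{\pa{j}(\pa{h}+\pa{k})}x_{ij}w_{hk}$ and
$(-1)^{\pa{i}(\pa{h}+\pa{k})}w_{hk}x_{ij}$. After removing the common factor
$(-1)^{\pa{j}(\pa{h}+\pa{k})}$, we obtain the following table of $(ih,jk)$ entries:
\begin{equation}\label{dict}
\begin{array}{c|c|c}
[X_1,W_2] & PX_1W_2 & X_1W_2P\\ \hline
\rule{0pt}{13pt}[x_{ij},w_{hk}] & \sigma(i,j,h)\,x_{hj}w_{ik} & \sigma(j,h,k)\,x_{ik}w_{hj}
\end{array}
\end{equation}
There are no sums in \eqref{dict}. Hence an identity made of such terms can be
\emph{restricted} to submatrices, by confining each of $i,j,h,k$ to a subset.

A prime will always denote the inverse matrix. By \eqref{dict}, the relations
\eqref{def} for $T(u)=(t_{ij}(u))$ read
$z[T_1(u),T_2(v)]=P\big(T_1(u)T_2(v)-T_1(v)T_2(u)\big)$, which is the
\emph{RTT relation}
\begin{equation}\label{rtt}
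(z-P)\,T_1(u)T_2(v)=T_2(v)T_1(u)\,(z-P).
\end{equation}
Multiplying on both sides by $T'_2(v)$, and then on both sides by $T_1'(u)$, gives two
equivalent forms:
\begin{align}
z[T_1(u),T'_2(v)]&=\big(T(u)T'(v)\big)_1P-P\big(T'(v)T(u)\big)_1,\label{mixed}\\
z[T'_1(u),T'_2(v)]&=\big(T'_1(u)T'_2(v)-T'_1(v)T'_2(u)\big)P.\label{inv}
\end{align}

\section{Gauss decomposition and cuts}

Fix compositions $(\mu_1,\dots,\mu_m)$ of $M$ and $(\mu_{m+1},\dots,\mu_{m+n})$ of $N$.
Divide $\{1,\dots,M+N\}$ into consecutive intervals $I_1,\dots,I_{m+n}$ with
$|I_a|=\mu_a$. Put $\ep_a=1$ for $a\le m$ and $\ep_a=-1$ for $a>m$. We write $X_{a,b}$
for the $I_a\times I_b$ block of a matrix $X$.

There is a unique factorization
\[
T(u)=F(u)D(u)E(u)
\]
into series with constant term $1$ such that $D(u)$ is block diagonal, $E(u)$ is block
upper unitriangular and $F(u)$ is block lower unitriangular. Indeed, the coefficient of
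$u^{-r}$ expresses $F^{(r)}+D^{(r)}+E^{(r)}$ as $T^{(r)}$ minus products of earlier
coefficients. Set
\[
D_a(u)=D_{a,a}(u),\qquad E_a(u)=E_{a,a+1}(u),\qquad F_a(u)=F_{a+1,a}(u).
\]
The \emph{parabolic generators} are the coefficients $D_{a;i,j}^{(r)}$,
$D_{a;i,j}^{\prime(r)}$ $(r\ge0)$ and $E_{a;i,j}^{(r)}$, $F_{a;i,j}^{(r)}$ $(r\ge1)$ of
$u^{-r}$ in the entries of $D_a(u)$, $D_a'(u)$, $E_a(u)$, $F_a(u)$. Entries keep their
labels from $T(u)$; for example, $i\in I_a$ and $j\in I_{a+1}$ in $E_{a;i,j}^{(r)}$.
The recursion just described shows that, for $r\ge1$,
\begin{equation}\label{lead}
D_{a;i,j}^{(r)},\ E_{a;i,j}^{(r)},\ F_{a;i,j}^{(r)}\ \in\ t_{ij}^{(r)}+
\operatorname{span}\big\{t_{i_1j_1}^{(r_1)}\cdots t_{i_kj_k}^{(r_k)}
\ \big|\ k\ge2,\ r_1+\dots+r_k=r\big\}.
\end{equation}
It also shows that the coefficients of $E_m$ and $F_m$ are odd and that the other
generators are even. By the uniqueness of the factorization,
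\begin{equation}\label{tau}
\tau(D_{a;i,j}^{(r)})=D_{a;j,i}^{(r)},\qquad \tau(E_{a;i,j}^{(r)})=F_{a;j,i}^{(r)}.
\end{equation}

Let $1\le a<m+n$, let $I=I_1\cup\dots\cup I_a$, and let $J$ be the complement of $I$.
The \emph{cut at $a$} is the Gauss decomposition of $T(u)$ into the two blocks $I$ and
$J$. It defines matrices $A(u)$, $S(u)$, $\cE(u)$, $\cF(u)$ such that
\begin{equation}\label{cut}
T=\begin{pmatrix}A&A\cE\\ \cF A&S+\cF A\cE\end{pmatrix},\qquad
T'=\begin{pmatrix}A'+\cE S'\cF&-\cE S'\\ -S'\cF&S'\end{pmatrix}.
\end{equation}

\begin{lemma}\label{blocks}
For the cut at $a$, the Gauss decompositions of $A$ and $S$ are
$A=F_{II}D_{II}E_{II}$ and $S=F_{JJ}D_{JJ}E_{JJ}$. Moreover, for $b>a$,
\[
(A')_{a,a}=D_a',\qquad S_{a+1,b}=D_{a+1}E_{a+1,b},\qquad
\cE_{a,b}=E_{a,b},\qquad \cF_{b,a}=F_{b,a}.
\]
\end{lemma}

\begin{proof}
Comparing $T=FDE$ with \eqref{cut} gives the formulas for $A$ and $S$, together with
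$\cE=(E_{II})'E_{IJ}$ and $\cF=F_{JI}(F_{II})'$. The rest follows because the last block
row of $(E_{II})'$, the last block column of $(F_{II})'$ and the first block row of
$F_{JJ}$ are those of an identity matrix.
\end{proof}

\section{Special case: two blocks}

Fix a cut, and put $\Delta=\cE(u)-\cE(v)$ and $\nabla=\cF(u)-\cF(v)$. The quotients
$\Delta/z$ and $\nabla/z$ are power series in $u^{-1}$ and $v^{-1}$, since every
$g(u)=\sum_{r\ge0}g^{(r)}u^{-r}$ satisfies
\begin{equation}\label{dd}
\frac{g(v)-g(u)}{z}=\sum_{r,s\ge1}g^{(r+s-1)}u^{-r}v^{-s}.
\end{equation}

\begin{proposition}\label{two}
For every cut,
\begin{align}
[A_1(u),S_2(v)]&=0,\label{AS}\\
z[A_1(u),\cE_2(v)]&=-A_1(u)\Delta_1P,\label{AE}\\
z[S_1(u),\cE_2(v)]&=S_1(u)\Delta_2P,\label{SE}\\
z[\cE_1(u),\cF_2(v)]&=\big(A_1'(u)S_2(u)-A_1'(v)S_2(v)\big)P,\label{EF}\\
z[\cE_1(u),\cE_2(v)]&=\Delta_1\Delta_2P.\label{EE}
\end{align}
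\end{proposition}

\begin{proof}
Let $G=T(u)T'(v)$ and $H=T'(v)T(u)$. For $\alpha,\beta,\gamma,\eta\in\{I,J\}$,
restricting \eqref{mixed} gives
\[
z\big[T_{\alpha\beta}(u)_1,\,T'_{\gamma\eta}(v)_2\big]
=\delta_{\beta\gamma}(G_{\alpha\eta})_1P-\delta_{\alpha\eta}P(H_{\gamma\beta})_1,
\]
where $T'_{\gamma\eta}$ is a block of $T'$. By \eqref{cut},
\begin{align*}
G_{IJ}&=A(u)\Delta S'(v), & G_{II}&=A(u)\big(A'(v)-\Delta S'(v)\cF(v)\big),\\
H_{JI}&=S'(v)\nabla A(u), & H_{JJ}&=S'(v)\big(S(u)+\nabla A(u)\cE(u)\big).
\end{align*}
In the rest of the proof, an omitted argument of $A,S',\cE,\cF$ is $u$ if the subscript
is $1$, and $v$ if the subscript is $2$. Put $Q=\Delta_1P/z$ and
$\widetilde Q=P\nabla_1/z$. We use six choices of $(\alpha\beta,\gamma\eta)$:
\begin{align*}
(II,JJ):&& [A_1,S_2']&=0,\\
(II,IJ):&& [A_1,\cE_2S_2']&=-A_1QS_2',\\
(IJ,JJ):&& [A_1\cE_1,S_2']&=A_1QS_2',\\
(II,JI):&& [A_1,S_2'\cF_2]&=S_2'\widetilde QA_1,\\
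(IJ,JI):&& z[A_1\cE_1,S_2'\cF_2]&=zA_1QS_2'\cF_2+zS_2'\widetilde QA_1\cE_1
      +\big(S_2'S_2(u)-A_1A_1'(v)\big)P,\\
(IJ,IJ):&& [A_1\cE_1,\cE_2S_2']&=0.
\end{align*}
The first gives \eqref{AS}. It also lets us cancel $S_2'$ or $A_1$ in the next three,
which become
\begin{equation}\label{moves}
\cE_2A_1=A_1(\cE_2+Q),\qquad S_2'\cE_1=(\cE_1-Q)S_2',\qquad
A_1\cF_2=(\cF_2+\widetilde Q)A_1 .
\end{equation}
The first rule in \eqref{moves} is \eqref{AE}. The second, multiplied on both sides by
$S_2(v)$, is $z[S_2(v),\cE_1(u)]=S_2(v)\Delta_1P$. Conjugating by $P$ and exchanging $u$
and $v$ gives \eqref{SE}.

The identity $(IJ,JI)$ can be written as
\[
zA_1(\cE_1-Q)S_2'\cF_2-zS_2'(\cF_2+\widetilde Q)A_1\cE_1
=\big(S_2'S_2(u)-A_1A_1'(v)\big)P .
\]
By \eqref{moves} its left side is $zA_1S_2'[\cE_1,\cF_2]$. Cancelling $A_1S_2'$ and
using \eqref{AS} gives \eqref{EF}.

Finally, the identity $(IJ,IJ)$ says that
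$A_1\cE_1\cE_2S_2'=(\cE_2A_1)(S_2'\cE_1)$. By \eqref{moves} we get
$\cE_1\cE_2=(\cE_2+Q)(\cE_1-Q)$, that is,
\[
z[\cE_1,\cE_2]=\big(\Delta_1\cE_2(u)-\cE_2(v)\Delta_1\big)P-\Delta_1\Delta_2/z
=\Delta_1\Delta_2P+[\Delta_1,\cE_2(v)]P-\Delta_1\Delta_2/z .
\]
Consider the power series $Z(u,v)=[\cE_1(u),\cE_2(v)]-\Delta_1\Delta_2P/z$. Since
$Z(v,v)=[\cE_1(v),\cE_2(v)]$, the last equation reads
\[
z\,Z(u,v)=\big(Z(u,v)-Z(v,v)\big)P .
\]
Suppose that $Z\ne0$, and let $d$ be the lowest total degree in $u^{-1},v^{-1}$ occurring
in $Z$. Then the left side has a nonzero component of degree $d-1$, and the right side
has none. Hence $Z=0$, which is \eqref{EE}.
\end{proof}

\section{The general case}

From now on, indices take all values for which the symbols are defined. For $i\in I_a$
and $j\in I_b$ with $a<b$, let $\Delta_{ij}$ be the $(i,j)$ entry of $E(u)-E(v)$. By
Lemma~\ref{blocks}, it is also the $(i,j)$ entry of the matrix $\Delta$ of the cut
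at $a$.

\begin{proposition}\label{series}
Each $D_a(u)$ satisfies the RTT relation. The coefficients of $D_a$ commute with those
of $D_b$ if $a\ne b$, and with those of $E_b$ and $F_b$ if $a\ne b,b+1$. The coefficients
of $E_a$ and $E_b$ supercommute if $b>a+1$. Furthermore,
\begin{align}
z[D_{a;i,j}(u),E_{a;h,k}(v)]&=-\ep_a\delta_{hj}\sum_{p\in I_a}D_{a;i,p}(u)\Delta_{pk},
\label{s1}\\
z[D_{a+1;i,j}(u),E_{a;h,k}(v)]&=\ep_{a+1}D_{a+1;i,k}(u)\Delta_{hj},\label{s2}\\
z[E_{a;i,j}(u),F_{a;h,k}(v)]&=\ep_{a+1}\big(D'_{a;i,k}(u)D_{a+1;h,j}(u)
   -D'_{a;i,k}(v)D_{a+1;h,j}(v)\big),\label{s3}\\
z[E_{a;i,j}(u),E_{a;h,k}(v)]&=\ep_{a+1}\Delta_{ik}\Delta_{hj},\label{s4}\\
z[E_{a;i,j}(u),E_{a+1;h,k}(v)]&=\ep_{a+1}\delta_{hj}
   \Big(\sum_{q\in I_{a+1}}\Delta_{iq}E_{a+1;q,k}(v)-\Delta_{ik}\Big).\label{s5}
\end{align}
\end{proposition}

\begin{proof}
We use the cut at $a$ and Lemma~\ref{blocks} throughout. The matrix $S'$ is a principal
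submatrix of $T'$, so it satisfies \eqref{inv}, and therefore $S$ satisfies the RTT
relation. So do the principal submatrices $D_{a+1}$ of $S$ and $D_1$ of $T$.

The coefficients of $D_1,\dots,D_a,E_1,\dots,E_{a-1}$ are polynomials in those of $A$.
The coefficients of $D_b$ and $E_b$ with $b>a$ are polynomials in those of $S$. These two
families supercommute by \eqref{AS}. Varying $a$ and applying $\tau$ gives all the
commutation statements.

By \eqref{dict}, the formulas \eqref{s2}, \eqref{s3} and \eqref{s4} are entries of
\eqref{SE}, \eqref{EF} and \eqref{EE}.

Multiplying \eqref{AE} on both sides by $A_1'(u)$ gives
$z[A_1'(u),\cE_2(v)]=\Delta_1A_2'(u)P$. This restricts to the same identity for $D_a'$
and $E_a$. Undoing the multiplication, we obtain \eqref{AE} for $D_a$ and $E_a$, which
is \eqref{s1}.

Restricting \eqref{SE} gives, for $b>a$,
\[
z\big[D_{a+1}(u)_1\,E_{a+1,b}(u)_1,\ E_a(v)_2\big]=D_{a+1}(u)_1\,(\Delta_{a,b})_2P .
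\]
Expand the case $b=a+2$ by the Leibniz rule, insert the case $b=a+1$, and cancel
$D_{a+1}(u)_1$. The result is
\[
z[E_{a+1}(u)_1,E_a(v)_2]=\big(\Delta_{a,a+2}-\Delta_{a,a+1}E_{a+1}(u)\big)_2P .
\]
Conjugating by $P$, exchanging $u$ and $v$, and taking entries gives \eqref{s5}.
\end{proof}

The next lemma raises the superscript of one generator in a relation.

\begin{lemma}\label{lift}
Let $c\in\{b,b+1\}$. Let $\phi(y)$ be a sum of iterated brackets, each containing the
variable $y$ exactly once, whose other arguments are homogeneous elements of $Y$
commuting with the coefficients of $D_c$. If $\phi(E_{b;i,j}^{(1)})=0$, then
$\phi(E_{b;i,j}^{(r)})=0$ for all $r\ge1$. The same holds with $F$ in place of $E$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the purely even subalgebra generated by the coefficients of $D_c$.
For $x,w\in\mathcal D$ we have $\phi(xyw)=x\phi(y)w$, so $\ker\phi$ is a
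$\mathcal D$-bimodule. The coefficients of $v^0$ in \eqref{s1} and \eqref{s2} give
\begin{align*}
E_{b;i,j}(u)&=\ep_b\sum_{p\in I_b}D'_{b;i,p}(u)\big[D_{b;p,i}(u),E_{b;i,j}^{(1)}\big]\\
&=-\ep_{b+1}\sum_{q\in I_{b+1}}D'_{b+1;j,q}(u)\big[D_{b+1;q,j}(u),E_{b;i,j}^{(1)}\big].
\end{align*}
So, for either value of $c$, the element $E_{b;i,j}^{(r)}$ lies in the
$\mathcal D$-bimodule generated by $E_{b;i,j}^{(1)}$. Applying $\tau$ gives the same
inclusion for $F$.
\end{proof}

\begin{lemma}\label{serre}
The following identities hold in $Y$.
\begin{itemize}
\item[(a)] $[E_{a;i,j}^{(r)},F_{b;h,k}^{(s)}]=0$ for $a\ne b$.
\item[(b)] $\big[E_{a;i,j}^{(r)},[E_{a;h,k}^{(s)},E_{b;f,g}^{(l)}]\big]
+\big[E_{a;i,j}^{(s)},[E_{a;h,k}^{(r)},E_{b;f,g}^{(l)}]\big]=0$ for $a\ne b$.
\item[(c)] $\big[[E_{m-1;i,j}^{(r)},E_{m;h,k}^{(1)}],
[E_{m;h_0,k_0}^{(1)},E_{m+1;f,g}^{(s)}]\big]=0$ for $m,n>1$.
\end{itemize}
\end{lemma}

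\begin{proof}
By \eqref{lead}, an $E$ or $F$ with superscript $1$ equals the corresponding
$t^{(1)}_{ij}$. If $a\neq b$, there is a $c\in\{b,b+1\}\setminus\{a,a+1\}$, and the
coefficients of $D_c$ commute with those of $E_a$ and $F_a$.

(a) The case $r=s=1$ follows from \eqref{degone}. Lemma~\ref{lift} raises $s$ and then,
with the roles of $a$ and $b$ exchanged, raises $r$.

(b) By Lemma~\ref{lift} we may assume that $l=1$. Take the cut at $a$. The element
$E_{b;f,g}^{(1)}=t_{fg}^{(1)}$ is an entry of $A^{(1)}$ if $b<a$, and of $S^{(1)}$ if
$b>a$. The coefficients of $u^0$ in \eqref{AE} and \eqref{SE} are
\[
[A^{(1)}_1,\cE_2(v)]=\cE_1(v)P,\qquad [S^{(1)}_1,\cE_2(v)]=-\cE_2(v)P .
\]
Hence $[E_{a;h,k}(v),E_{b;f,g}^{(1)}]=\kappa\,\cE_{pq}(v)$ for some scalar $\kappa$ and
some $p\in I$, $q\in J$. By \eqref{EE}, with $\Delta$ the matrix of this cut,
\[
\big[E_{a;i,j}(u),[E_{a;h,k}(v),E_{b;f,g}^{(1)}]\big]
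=\kappa\,[\cE_{ij}(u),\cE_{pq}(v)]
=\kappa\,\sigma(j,p,q)\,\frac{\Delta_{iq}\Delta_{pj}}{u-v}.
\]
The right side changes sign when $u$ and $v$ are exchanged, which is the assertion.

(c) Let $r=s=1$. By \eqref{degone}, the inner brackets are multiples of $t_{ik}^{(1)}$
and $t_{h_0g}^{(1)}$. These supercommute, since $i,h_0,k,g$ lie in four different
intervals. Now Lemma~\ref{lift} raises $r$ using $c=m-1$, and then $s$ using $c=m+2$.
\end{proof}

We can now list the relations. In them, $p$ is summed over $I_a$ and $q$ over $I_{a+1}$.

\begin{theorem}\label{rels}
The parabolic generators satisfy
\begin{gather}
D_{a;i,j}^{(0)}=\delta_{ij},\label{r1}\\
\sum_{t=0}^{r}D_{a;i,p}^{(t)}D_{a;p,j}^{\prime(r-t)}=\delta_{r0}\delta_{ij},\label{r2}\\
[D_{a;i,j}^{(r)},D_{b;h,k}^{(s)}]=\ep_a\delta_{ab}\sum_{t=0}^{\min(r,s)-1}
 \big(D_{a;h,j}^{(t)}D_{a;i,k}^{(r+s-1-t)}-D_{a;h,j}^{(r+s-1-t)}D_{a;i,k}^{(t)}\big),
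 \label{r3}\\
[D_{a;i,j}^{(r)},E_{b;h,k}^{(s)}]=\ep_a\sum_{t=0}^{r-1}
 \big(\delta_{ab}\delta_{hj}D_{a;i,p}^{(t)}E_{a;p,k}^{(r+s-1-t)}
 -\delta_{a,b+1}D_{a;i,k}^{(t)}E_{b;h,j}^{(r+s-1-t)}\big),\label{r4}\\
[D_{a;i,j}^{(r)},F_{b;h,k}^{(s)}]=\ep_a\sum_{t=0}^{r-1}
 \big(\delta_{a,b+1}F_{b;i,k}^{(r+s-1-t)}D_{a;h,j}^{(t)}
 -\delta_{ab}\delta_{ki}F_{a;h,p}^{(r+s-1-t)}D_{a;p,j}^{(t)}\big),\label{r5}\\
[E_{a;i,j}^{(r)},E_{a;h,k}^{(s)}]=\ep_{a+1}\Big(\sum_{t=1}^{s-1}-\sum_{t=1}^{r-1}\Big)
 E_{a;i,k}^{(t)}E_{a;h,j}^{(r+s-1-t)},\label{r6}\\
[F_{a;i,j}^{(r)},F_{a;h,k}^{(s)}]=\ep_{a}\Big(\sum_{t=1}^{r-1}-\sum_{t=1}^{s-1}\Big)
 F_{a;i,k}^{(r+s-1-t)}F_{a;h,j}^{(t)},\label{r7}\\
[E_{a;i,j}^{(r)},F_{b;h,k}^{(s)}]=-\ep_{a+1}\delta_{ab}\sum_{t=0}^{r+s-1}
 D_{a+1;h,j}^{(r+s-1-t)}D_{a;i,k}^{\prime(t)},\label{r8}\\
[E_{a;i,j}^{(r+1)},E_{a+1;h,k}^{(s)}]-[E_{a;i,j}^{(r)},E_{a+1;h,k}^{(s+1)}]
 =\ep_{a+1}\delta_{hj}E_{a;i,q}^{(r)}E_{a+1;q,k}^{(s)},\label{r9}\\
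[F_{a;i,j}^{(r+1)},F_{a+1;h,k}^{(s)}]-[F_{a;i,j}^{(r)},F_{a+1;h,k}^{(s+1)}]
 =-\ep_{a+1}\delta_{ik}F_{a+1;h,q}^{(s)}F_{a;q,j}^{(r)},\label{r10}\\
[E_{a;i,j}^{(r)},E_{b;h,k}^{(s)}]=0
 \quad\text{if $b>a+1$, or if $b=a+1$ and $h\ne j$},\label{r11}\\
[F_{a;i,j}^{(r)},F_{b;h,k}^{(s)}]=0
 \quad\text{if $b>a+1$, or if $b=a+1$ and $i\ne k$},\label{r12}\\
\big[E_{a;i,j}^{(r)},[E_{a;h,k}^{(s)},E_{b;f,g}^{(l)}]\big]
 +\big[E_{a;i,j}^{(s)},[E_{a;h,k}^{(r)},E_{b;f,g}^{(l)}]\big]=0
 \quad\text{if $a\ne b$},\label{r13}\\
\big[F_{a;i,j}^{(r)},[F_{a;h,k}^{(s)},F_{b;f,g}^{(l)}]\big]
 +\big[F_{a;i,j}^{(s)},[F_{a;h,k}^{(r)},F_{b;f,g}^{(l)}]\big]=0
 \quad\text{if $a\ne b$},\label{r14}\\
\big[[E_{m-1;i,j}^{(r)},E_{m;h,k}^{(1)}],[E_{m;h_0,k_0}^{(1)},E_{m+1;f,g}^{(s)}]\big]=0
 \quad\text{if $m,n>1$},\label{r15}\\
\big[[F_{m-1;i,j}^{(r)},F_{m;h,k}^{(1)}],[F_{m;h_0,k_0}^{(1)},F_{m+1;f,g}^{(s)}]\big]=0
 \quad\text{if $m,n>1$}.\label{r16}
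\end{gather}
\end{theorem}

\begin{proof}
Relations \eqref{r1} and \eqref{r2} hold by definition. Relation \eqref{r3} for $a=b$ is
the coefficient form of the RTT relation for $D_a(u)$. Dividing \eqref{s1}--\eqref{s4}
by $z$ and using \eqref{dd} gives \eqref{r4} for $a\in\{b,b+1\}$, \eqref{r8} for $a=b$,
and \eqref{r6}. The coefficient of $u^{-r}v^{-s}$ in \eqref{s5}, for $r,s\ge1$, is
\eqref{r9}, and \eqref{s5} with $h\ne j$ is \eqref{r11} for $b=a+1$. The remaining cases
of \eqref{r3}, \eqref{r4} and \eqref{r11} are the commutation statements of
Proposition~\ref{series}. Lemma~\ref{serre} gives the rest of \eqref{r8}, as well as
\eqref{r13} and \eqref{r15}.

Each of \eqref{r5}, \eqref{r7}, \eqref{r10}, \eqref{r12}, \eqref{r14} and \eqref{r16} is
the image under $\tau$ of the relation preceding it, by \eqref{tau} and the rule
$\tau[x,y]=-(-1)^{|x||y|}[\tau x,\tau y]$. For \eqref{r7}, note that
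$(-1)^{|x||y|}=\ep_a\ep_{a+1}$.
\end{proof}

\begin{remark}
Relations \eqref{r1}--\eqref{r16} are (7.5)--(7.20) of \cite{Pe1}, in the same order.
There each $I_a$ is renumbered as $1,\dots,\mu_a$, and the cases that we merge through
the signs $\ep_a$ are displayed separately. We have corrected two misprints of the arXiv
version. One is the range of summation of $p$ and $q$. The other is the missing factor
$\ep_a$ in (7.7), which is forced by \eqref{degone} and is present in
\cite[Section 4]{Pe2}.
\end{remark}

The main theorem says that this list is complete.

\begin{theorem}[Peng]\label{main}
Let $\Yh$ be the superalgebra with generators $D_{a;i,j}^{(r)}$,
$D_{a;i,j}^{\prime(r)}$ $(r\ge0)$ and $E_{a;i,j}^{(r)}$, $F_{a;i,j}^{(r)}$ $(r\ge1)$, of
which exactly the $E_{m;i,j}^{(r)}$ and $F_{m;i,j}^{(r)}$ are odd, and with defining
relations \eqref{r1}--\eqref{r16}. Sending each symbol to the parabolic generator that it
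names defines an isomorphism
\[
\Gamma:\Yh\longrightarrow Y(\gl_{M|N}).
\]
\end{theorem}

The homomorphism $\Gamma$ exists by Theorem~\ref{rels}. The next section proves
injectivity and surjectivity together.

\section{Bijectivity of $\Gamma$}

By \eqref{r1} and \eqref{r2}, we have $D_{a;i,j}^{\prime(0)}=\delta_{ij}$ in $\Yh$, and
for $r\ge1$ the element $D_{a;i,j}^{\prime(r)}+D_{a;i,j}^{(r)}$ is a combination of
products of at least two $D$'s whose superscripts are positive and add up to $r$. So
$\Yh$ is generated by the $D^{(r)}$, $E^{(r)}$, $F^{(r)}$ with $r\ge1$, and we filter it
by giving these elements degree $r-1$. For $r\ge0$, let
\[
d_{a;i,j}^{\,r},\quad e_{a;i,j}^{\,r},\quad f_{a;i,j}^{\,r}\ \in\ \gr_r\Yh
\]
be the classes of $D_{a;i,j}^{(r+1)}$, $E_{a;i,j}^{(r+1)}$, $F_{a;i,j}^{(r+1)}$. They
generate $\gr\Yh$. By \eqref{lead} and Proposition~\ref{pbw}, the map $\Gamma$ preserves
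the filtrations, and $\gr\Gamma$ sends each of these classes to $\pm\xi_{ij}^r$.

Let $\fL\subset\gr\Yh$ be the Lie superalgebra generated by all the $d$'s, $e$'s and
$f$'s. We shall show that $\gr\Gamma$ maps $\fL$ isomorphically onto $\gl_{M|N}[t]$. Let
$\fL^0$ be the span of the $d$'s, and let $\fL^+$ and $\fL^-$ be the Lie superalgebras
generated by the $e$'s and by the $f$'s.

In \eqref{r3}--\eqref{r10}, a product of two or more factors with positive superscripts
on the right has lower degree than the left side, so it disappears in $\gr\Yh$. For
example, \eqref{r4} becomes
\begin{equation}\label{de}
[d_{a;i,j}^{\,r},e_{b;h,k}^{\,s}]
=\ep_a\big(\delta_{hj}\,e_{b;i,k}^{\,r+s}-\delta_{ik}\,e_{b;h,j}^{\,r+s}\big).
\end{equation}
In the same way, a bracket $[d,f]$ is a combination of $f$'s, and the brackets $[d,d]$
and $[e,f]$ lie in $\fL^0$. By the Jacobi identity, $\fL^-+\fL^0+\fL^+$ is therefore
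stable under bracketing with every generator of $\fL$. It contains the generators, so
\begin{equation}\label{tri}
\fL=\fL^-+\fL^0+\fL^+ .
\end{equation}
For $1\le a<m+n$, let $U_a$ be the span of all the $e_{a;i,j}^{\,r}$.

\begin{lemma}\label{local}
The following hold in $\fL^+$.
\begin{itemize}
\item[(a)] $[U_a,U_b]=0$ if $|a-b|\ne1$.
\item[(b)] The bracket $[e_{a;i,j}^{\,r},e_{a+1;h,k}^{\,s}]$ is zero if $h\ne j$. If
$h=j$, it depends only on $i$, $k$ and $r+s$.
\item[(c)] $[U_a,[U_a,U_{b}]]=0$ if $|a-b|=1$.
\item[(d)] $\big[U_a,[[U_{a-1},U_a],U_{a+1}]\big]=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) This follows from \eqref{r6} and \eqref{r11}.

(b) The vanishing follows from \eqref{r11}, and \eqref{r9} shows that $r$ and $s$ enter
only through $r+s$. For $h\ne j$, apply $\ad d_{a+1;j,h}^{\,0}$ to the equation
$[e_{a;i,j}^{\,r},e_{a+1;h,k}^{\,s}]=0$. By \eqref{de}, this gives
$[e_{a;i,j}^{\,r},e_{a+1;j,k}^{\,s}]=[e_{a;i,h}^{\,r},e_{a+1;h,k}^{\,s}]$.

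(c) Fix the lower indices, and put
$C(r,s,l)=[e_{a;i,j}^{\,r},[e_{a;h,k}^{\,s},e_{b;p,q}^{\,l}]]$. By (b) this depends only
on $r$ and $s+l$, and by \eqref{r13} it is antisymmetric in $r$ and $s$. Hence
\[
C(r,s,l)=C(r,0,s+l)=-C(0,r,s+l)=-C(0,0,r+s+l)=0 .
\]

(d) By (c) and the Jacobi identity, it suffices to show that
$[[U_{a-1},U_a],[U_a,U_{a+1}]]=0$. By (b), in each inner bracket we may choose the
repeated index freely and move the whole superscript to the factor outside $U_a$. So this
space is spanned by the elements $[[y,x],[x,w]]$ with
\[
y=e_{a-1;i,h}^{\,r},\qquad x=e_{a;h,j}^{\,0},\qquad w=e_{a+1;j,k}^{\,s}.
\]
If $a=m$, these vanish by \eqref{r15}. Otherwise $x$ is even, and (a) and (c) give
$0=(\ad x)^2[y,w]=2[[x,y],[x,w]]$.
\end{proof}

\begin{proposition}\label{span}
The space $\fL$ is spanned by elements $x_{ij}^r$, one for each $1\le i,j\le M+N$ and
$r\ge0$, such that $\gr\Gamma(x_{ij}^r)=\pm\xi_{ij}^r$.
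\end{proposition}

\begin{proof}
We treat the three summands of \eqref{tri}. For $i,j\in I_a$ put
$x_{ij}^r=d_{a;i,j}^{\,r}$. These elements span $\fL^0$.

By a \emph{chain} we mean an iterated bracket of elements $y_a,y_{a+1},\dots,y_b$, in
this order, where $a\le b$ and $y_c\in U_c$. The placement of the brackets does not
matter. Indeed, if $x,y,w$ are chains on three consecutive intervals, then $[x,w]=0$ by
Lemma~\ref{local}(a), and so $[[x,y],w]=[x,[y,w]]$.

Let $x\in U_c$, and apply $\ad x$ to a chain on $a,\dots,b$. If $c<a-1$ or $c>b+1$, the
result is zero. If $c=a-1$ or $c=b+1$, the result is a longer chain, up to sign. If
$a\le c\le b$, first bracket together those of $y_{c-1},y_c,y_{c+1}$ that occur. Then
$\ad x$ kills this group by part (a), (c) or (d) of Lemma~\ref{local}, and it kills every
other factor by part (a), so the result is zero. Thus the span of the chains contains
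every $U_c$ and is stable under every $\ad U_c$. It therefore equals $\fL^+$.

Now consider a chain with $y_c=e_{c;i_c,j_c}^{\,r_c}$. Any two neighbouring factors can
be bracketed first. So, by Lemma~\ref{local}(b), the chain is zero unless $j_c=i_{c+1}$
for $a\le c<b$, and in that case it depends only on $i=i_a$, $j=j_b$ and $r=\sum r_c$.
Call this element $x_{ij}^r$. Its image under $\gr\Gamma$ is
$\pm[\xi_{i,j_a}^{r_a},[\dots,\xi_{i_b,j}^{r_b}]]=\pm\xi_{ij}^r$. This defines
$x_{ij}^r$ for all $(i,j)$ above the diagonal blocks, and these elements span $\fL^+$.

The argument for $\fL^+$ used only the graded forms of \eqref{r4}, \eqref{r6},
\eqref{r9}, \eqref{r11}, \eqref{r13} and \eqref{r15}. By the relation that follows each
of these in Theorem~\ref{rels}, the graded forms remain true when $e_{a;i,j}^{\,r}$ and
$d_{a;i,j}^{\,r}$ are replaced by $f_{a;j,i}^{\,r}$ and $-d_{a;j,i}^{\,r}$. Hence chains
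of $f$'s provide the elements $x_{ij}^r$ below the diagonal blocks, and these span
$\fL^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{span}, the map $\gr\Gamma$ sends a spanning family of $\fL$ to a
basis of $\gl_{M|N}[t]$. So it restricts to an isomorphism of Lie superalgebras
$\fL\to\gl_{M|N}[t]$. The inverse of this isomorphism extends to a homomorphism
\[
\Psi:U(\gl_{M|N}[t])\longrightarrow\gr\Yh
\qquad\text{with}\qquad (\gr\Gamma)\circ\Psi=\mathrm{id}.
\]
Since $\fL$ generates $\gr\Yh$, the map $\Psi$ is surjective, and hence $\gr\Gamma$ is
bijective. Both filtrations are exhaustive and begin in degree $0$, so $\Gamma$ is
bijective.
\end{proof}

\end{document}
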